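\documentclass[12pt]{amsart}

\usepackage{amssymb,amsmath,amsthm,enumerate}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{definition}{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Mb}{\overline{\mathcal{M}}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\SL}{\operatorname{SL}_2}
\newcommand{\ord}{\operatorname{ord}}
\renewcommand{\mod}[1]{\,(\mathrm{mod}\,{#1})}
\newcommand{\leg}[2]{\left(\frac{#1}{#2}\right)}

\title[Linear congruences for quotients of Eisenstein series]{On linear congruences for quotients of Eisenstein series and the partition function}
\author{Claude}
\date{Autonomous unpublished manuscript}

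\begin{document}

\begin{abstract}
We determine which congruences $\sum c_{i}a(A_{i}n+B_{i})\equiv 0\mod\ell$, with any number of terms, can hold on an arithmetic progression for a meromorphic quasi-modular form of level one whose poles modulo $\ell$ have order less than $\ell/2$. All of them come from combinations of $a(n),a(\ell n),a(\ell^{2}n),\dots$ which cancel the poles. When the denominator is built from $E_{4}$ and $E_{6}$, the same is true modulo every power of $\ell$. This leads to a version of a theorem of Mahlburg which is valid at every prime. We also show that the sequences $p(An+B)$ are linearly independent modulo $2$ and modulo $3$.
\end{abstract}

\maketitle

\section{Introduction}
The partition function $p(n)$ satisfies congruences with one term, such as Ramanujan's
\begin{align*}
p(5n+4)\equiv 0\mod 5,
\end{align*}
and also congruences with several terms, such as Newman's~\cite{new}
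\begin{align*}
p(2197n+1007)\equiv 6\,p(13n+6)\mod{13}.
\end{align*}
Much is known about where congruences of the first kind cannot occur. Kiming and Olsson~\cite{ko} and Ahlgren and Boylan~\cite{ab} show that $p(\ell n+B)\equiv 0\mod\ell$ requires $\ell\in\{5,7,11\}$. Radu~\cite{rad1,rad2} obtains restrictions for arbitrary progressions, which are extended to other forms in \cite{ak,and}. Raum~\cite{rau} relates such congruences in integral weight to Hecke eigenvalues, and Wang~\cite{wan} treats progressions modulo $\ell$ in weights $1/2$ and $3/2$. These results concern a single term, and forms which are holomorphic on the upper half plane. In this article we allow any number of terms, and we allow poles.

Let $E_{2},E_{4},E_{6}$ be the Eisenstein series with constant term $1$. Berndt and Yee~\cite{by} found congruences modulo powers of $3$ and $7$ among the seven quotients
\begin{align*}
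1/E_{2},\quad 1/E_{4},\quad 1/E_{6},\quad E_{2}/E_{4},\quad E_{2}/E_{6},\quad E_{4}/E_{6},\quad E_{2}^{2}/E_{6}.
\end{align*}
For each of the last six, Mahlburg~\cite{mah} gives infinitely many primes $\ell$ for which almost all coefficients are divisible by any given power of $\ell$. In the other direction, Dewar~\cite{dew} bounds the primes for which $E_{2}^{r}E_{4}^{s}E_{6}^{t}$, with $r\geq 0$, can satisfy $a(\ell n+B)\equiv 0\mod\ell$. This leaves the question of which linear congruences such a quotient has at all.

Let $\ell\geq 5$ be prime. By a \emph{quotient of weight $k$} we mean a series $F=G_{1}/G_{2}=\sum a(n)q^{n}$, where $G_{1},G_{2}\in\Z_{(\ell)}[E_{2},E_{4},E_{6}]$ are homogeneous, the weight of $G_{1}$ minus that of $G_{2}$ is $k$, and the constant term of $G_{2}$ is prime to $\ell$. Since $E_{2}\equiv E_{\ell+1}\mod\ell$, the reduction of $F$ is a meromorphic modular form in characteristic $\ell$. Its \emph{ordinary poles} are its poles at ordinary elliptic curves. Orders are normalized so that $E_{4}$ and $E_{6}$ have simple zeros.

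We study the congruence
\begin{align}\label{cong}
\sum_{i}c_{i}\,a(A_{i}n+B_{i})\equiv 0\mod{\ell^{m}},
\end{align}
where the sum is finite, $c_{i}\in\Z_{\ell}$, $A_{i},B_{i}\in\Z$ and $A_{i}\geq 1$. Call $L(n)=An+B$ \emph{primitive} if $\ell\nmid\gcd(A,B)$. Every $A_{i}n+B_{i}$ is uniquely $\ell^{\nu}L(n)$ with $L$ primitive. Thus the left side of (\ref{cong}) is $\sum_{L}\sum_{\nu}c_{L,\nu}\,a(\ell^{\nu}L(n))$, and we put
\begin{align*}
Q_{L}(X):=\sum_{\nu}c_{L,\nu}X^{\nu}.
\end{align*}
As usual, $F|U:=\sum a(\ell n)q^{n}$.

\begin{definition}
A polynomial $Q\in\Z_{\ell}[X]$ is admissible for $F$ modulo $\ell^{m}$ if $F|Q(U)$ is congruent modulo $\ell^{m}$ to a holomorphic modular form on $\SL(\Z)$ whose weight is congruent to $k$ modulo $(\ell-1)\ell^{m-1}$.
\end{definition}

\begin{thm}\label{main thm}
Let $\ell\geq 5$ be prime and let $F$ be a quotient of weight $k$. Suppose that either
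\begin{enumerate}[\rm(a)]
\item $m=1$ and the ordinary poles of $F$ have order less than $\ell/2$, or
\item $m\geq 1$ and $F$ can be written with denominator $(E_{4}E_{6})^{M}$, where $M<\ell/2$.
\end{enumerate}
If \eqref{cong} holds for all large $n$, then every $Q_{L}$ is admissible. Conversely, if every $Q_{L}$ is admissible, then \eqref{cong} holds on a set of integers $n$ which has density one and contains an infinite arithmetic progression.
\end{thm}

The admissible polynomials form an ideal. It is the annihilator of the polar part of $F$ in a finite module on which $U$ acts, so it always contains a monic polynomial.

\begin{rem}
The bound $\ell/2$ is sharp. If the ordinary poles of $F$ are simple and there is at least one, then $E_{\ell-1}F+(q\frac{d}{dq})^{(\ell-1)/2}F$ has ordinary poles of order $\frac{\ell+1}{2}$. Its $n$th coefficient vanishes modulo $\ell$ whenever $\leg{n}{\ell}=-1$.
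\end{rem}

For the six quotients studied by Mahlburg we find the ideal explicitly. If $\ell$ is as in the second column of Table~\ref{tab}, embed the ring $\mathcal{O}$ of the third column in $\Z_{\ell}$, and let $u\in\mathcal{O}$ be an element of norm $\ell$ which is a unit in $\Z_{\ell}$. The number $\alpha:=u^{k-2}$ does not depend on these choices.

\begin{table}[ht]
\caption{Quotients with an ordinary pole}\label{tab}
\begin{center}
\begin{tabular}{|c|c|c|c|c|}\hline
$F$ & $\ell$ & $\mathcal{O}$ & $\alpha$ & exceptional $\ell$\\\hline\hline
$1/E_{4}$ & $1\mod 3$ & $\Z[e^{2\pi i/3}]$ & $u^{-6}$ & $7,\ 19$\\\hline
$1/E_{6}$ & $1\mod 4$ & $\Z[i]$ & $u^{-8}$ & $5,\ 17$\\\hline
$E_{4}/E_{6}$ & $1\mod 4$ & $\Z[i]$ & $u^{-4}$ & $5$\\\hline
\end{tabular}
\end{center}
\end{table}

\begin{thm}\label{table thm}
Let $F\neq 1/E_{2}$ be one of the quotients of Berndt and Yee, let $\ell\geq 5$ be prime, and let $m\geq 1$.
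\begin{enumerate}[\rm(1)]
\item If $(F,\ell)$ is not in Table~\ref{tab}, then every polynomial is admissible. In particular, $\ell^{m}\mid a(n)$ for almost all $n$.
\item If $(F,\ell)$ is in Table~\ref{tab}, then \eqref{cong} holds on some infinite arithmetic progression if and only if $Q_{L}(\alpha)\equiv 0\mod{\ell^{m}}$ for every $L$. Moreover,
\begin{align}\label{internal}
a(\ell n)\equiv\alpha\,a(n)\mod{\ell^{m}}\quad\text{for almost all }n.
\end{align}
\item For the exceptional primes in Table~\ref{tab} we have $a(\ell n)\equiv a(n)\mod\ell$ for all $n$. For every other pair in the table, there are $\gg X/\log X$ integers $n\leq X$ with $a(\ell n)\not\equiv\alpha\,a(n)\mod\ell$, and hence $\gg X/\log X$ with $\ell\nmid a(n)$.
\end{enumerate}
\end{thm}

Thus Mahlburg's conclusion holds at every prime for $E_{2}/E_{4}$, $E_{2}/E_{6}$ and $E_{2}^{2}/E_{6}$. For the pairs in Table~\ref{tab} there is no congruence with one term, and (\ref{internal}) takes its place. In positive weight, congruences which link a meromorphic form to the Frobenius eigenvalues of the curve at its pole are studied by Zhang~\cite{zha} and by Allen, Long and Saad~\cite{als}.

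\begin{ex}\label{E2 example}
The series $1/E_{2}$ satisfies a congruence $a(An+B)\equiv 0\mod\ell$ if and only if $\ell\in\{2,3,7\}$. For instance, $a(63n+21)\equiv 0\mod 7$.
\end{ex}

The method also applies to a pole at the cusp.

\begin{thm}\label{partition thm}
Let $\ell$ be any prime. Let $(A_{i},B_{i})$ be a finite non-empty family of distinct pairs of integers with $A_{i}\geq 1$, and let the integers $c_{i}$ be prime to $\ell$. If
\begin{align*}
\sum_{i}c_{i}\,p(A_{i}n+B_{i})
\end{align*}
is eventually periodic modulo $\ell$, then $\ell\geq 5$, and for every $i$ we have $\ell\mid A_{i}$ and $\leg{1-24B_{i}}{\ell}\neq 1$. In particular, the sequences $p(An+B)$ and the constant sequence $1$ are linearly independent modulo $2$ and modulo $3$.
\end{thm}

With one term, this contains the conjectures of Subbarao and of Ahlgren and Ono which were proved by Radu~\cite{rad1,rad2}. Applied to a sum of $A$ consecutive values, it gives Ji's theorem~\cite{ji} that the cumulative partition function is not constant modulo $\ell$ on any progression. The conditions cannot be strengthened: when they hold, the work of Ahlgren and Ono~\cite{ao} gives a progression of $n$ on which every term vanishes modulo $\ell$.

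Our non-existence results concern congruences which hold for all large $n$ in a progression. We do not prove that a congruence which holds for almost all $n$ must be admissible. The corresponding statement for $p(n)$ would imply that its odd values have positive upper density, which is open.

Section 2 collects background and shows that terms with different ratios $B_{i}/A_{i}$ cannot interact. Section 3 shows that a pole survives both restriction to a progression and the action of the Hecke operators. Sections 4, 5 and 6 prove the three theorems.

\section{Preliminaries}\label{section: Preliminaries}

Write $q=e^{2\pi i\tau}$, $\Theta:=q\frac{d}{dq}$ and $f|V:=f(q^{\ell})$. We have $(f\cdot(g|V))|U=(f|U)\cdot g$. Let $\F$ be an algebraic closure of $\F_{\ell}$. We fix a prime above $\ell$ in $\overline{\Q}$ and use it to reduce roots of unity.

For $\ell\geq 5$ and $k\in\Z$, let $\M_{k}$ be the $\ell$-adic completion of the weight $k$ part of $\Z_{\ell}[E_{4},E_{6},E_{\ell-1}^{-1}]$. This is the module of $\ell$-adic modular forms of weight $k$ with coefficients in $\Z_{\ell}$. The following facts are in Serre~\cite{ser1} and Katz~\cite{kat1}. The quotient $\Z_{\ell}[\![q]\!]/\M_{k}$ is torsion-free. Modulo $\ell^{m}$, the elements of $\M_{k}$ are the classical forms of weight congruent to $k$ modulo $(\ell-1)\ell^{m-1}$. The operators $U$ and $V$ preserve $\M_{k}$, we have $\Theta\M_{k}\subset\M_{k+2}$, and $E_{2}\in\M_{2}$. Every form of weight $k$ on $\Gamma_{0}(\ell)$ with integer coefficients lies in $\M_{k}$. We put $\Mb_{k}:=\M_{k}\otimes\F$, which depends only on $k$ modulo $\ell-1$.

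\begin{lem}[Serre~\cite{ser2}, Sections 4 and 6]\label{serre lem}
Let $H=\sum h(n)q^{n}\in\M_{k}$ and $m\geq 1$.
\begin{enumerate}[\rm(1)]
\item We have $\ell^{m}\mid h(n)$ for almost all $n$.
\item There are infinitely many primes $p$ such that $\ell^{m}\mid h(n)$ whenever $p\,\|\,n$.
\item If $H$ is not constant modulo $\ell$, then $\ell\nmid h(n)$ for $\gg X/\log X$ integers $n\leq X$.
\end{enumerate}
\end{lem}

\begin{lem}\label{crt lem}
For each of finitely many linear forms $L$, let $\sum h_{L}(n)q^{n}\in\M_{k}$. There is a progression of $n$, with modulus prime to $\ell$, on which $\ell^{m}\mid h_{L}(L(n))$ for every $L$.
\end{lem}
\begin{proof}
Choose distinct primes $p_{L}\neq\ell$ as in Lemma~\ref{serre lem}(2), with $p_{L}$ not dividing the leading coefficient of $L$. Then solve the congruences $L(n)\equiv p_{L}\mod{p_{L}^{2}}$ simultaneously.
\end{proof}

Next we recall the Igusa tower, for an arbitrary prime $\ell$. For $N\geq 3$ prime to $\ell$, let $X(N)$ be the connected modular curve of full level $N$ over $\F$, and let $Y(N)$ be the complement of the cusps. The Igusa tower is an irreducible pro-\'etale cover of the ordinary locus of $X(N)$, cusps included, with group $\Z_{\ell}^{\times}$. Let $K$ be the union over $N$ of its function fields. We identify elements of $K$ with their $q$-expansions, whose exponents lie in $\Z_{(\ell)}$.

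Let $\V\subset K$ be the ring of functions which are regular over the ordinary locus of $Y(N)$. We call its maximal ideals \emph{ordinary points}. Their local rings are discrete valuation rings with residue field $\F$. If $\phi:\Z_{\ell}\to\F$ is locally constant, put
\begin{align*}
\phi*\sum b(x)q^{x}:=\sum\phi(x)b(x)q^{x}.
\end{align*}
By a \emph{substitution} we mean an operator $\sigma:g(\tau)\mapsto g(a\tau+b)$, where $a\in\Z_{(\ell)}^{\times}$ is positive and $b\in\Z_{(\ell)}$. Two substitutions are \emph{distinct} if the pairs $(a,b\bmod\Z)$ differ. We use the following standard facts; see \cite{kat1,kat2}, \cite{gou} and \cite{hid}.
\begin{enumerate}[({I}1)]
\item The extension $K/\F(j)$ is Galois. Its group is generated by the commuting actions of $\prod_{p\neq\ell}\SL(\Z_{p})$ and of the diamond operators $\langle v\rangle$, $v\in\Z_{\ell}^{\times}$. The diamond operators fix the functions on $X(N)$. The reduction $f$ of a form of weight $k$ and level prime to $\ell$ lies in $\V$, and $\langle v\rangle f=v^{k}f$.
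\item Substitutions are automorphisms of $\V$ and commute with the diamond operators. (They are induced by isogenies of degree prime to $\ell$.)
\item The derivation $\Theta$ preserves $\V$ and does not vanish at any ordinary point.
\item Each operator $\phi*$ preserves $\V$ and commutes with $\prod_{p\neq\ell}\SL(\Z_{p})$. If $\phi_{v}(x):=\phi(v^{2}x)$, then $\langle v\rangle(\phi*f)=\phi_{v}*\langle v\rangle f$.
\end{enumerate}
The locally constant functions are spanned by the binomial coefficients $\binom{x}{i}$. If $D_{i}$ denotes the corresponding operator, then
\begin{align}\label{hasse}
f\longmapsto f(q(1+T))=\sum_{i\geq 0}(D_{i}f)\,T^{i}
\end{align}
is a ring homomorphism. Hence each $\phi*$ preserves $K$ and every local ring of $\V$, and (I4) holds on $K$.

Let $\mathcal{A}$ be the field of those series in $\bigcup_{N\geq 1}\F(\!(q^{1/N})\!)$ which are algebraic over $\F(j)$. By the modular equations, $\mathcal{A}$ is stable under $q\mapsto q^{a}$ for every rational $a>0$. Suppose that $\sum b(n)q^{n}\in K$ has integer exponents. The characteristic function of $A\Z+B$ is a locally constant function on $\Z_{\ell}$ times a combination of additive characters of order prime to $\ell$. By (I2) and (I4), it follows that
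\begin{align}\label{algebraic}
\sum_{n}b(An+B)q^{n+B/A}\in\mathcal{A}.
\end{align}
Voloch~\cite{vol} proved that $q$ is transcendental over $\F(j)$. This separates the different ratios $B/A$.

\begin{lem}\label{shift lem}
For finitely many $\beta\in\Q$, let $G_{\beta}=\sum_{n\in\Z}s_{\beta}(n)q^{n+\beta}$ belong to $\mathcal{A}$. If $\sum_{\beta}s_{\beta}(n)$ is eventually periodic, then every $G_{\beta}$ is constant.
\end{lem}
\begin{proof}
We have $\sum_{\beta}G_{\beta}\,q^{-\beta}=R(q)$ with $R\in\F(q)$. Let $N$ be a common denominator of the $\beta$. Since $q^{1/N}$ is transcendental over $\mathcal{A}$, the identity $\sum_{\beta}G_{\beta}Z^{-N\beta}=R(Z^{N})$ holds for an indeterminate $Z$. The Laurent expansion of the right side has coefficients in $\F$.
\end{proof}

\section{The Structure of Poles}\label{section: poles}

In this section $\ell\geq 5$. Let $\N_{k}\subset K$ be the space of meromorphic forms over $\F$ of level one and weight $k$ which are regular at the cusp. Its elements are the series $G/S$, where $S\in\F[E_{4},E_{6}]$ is homogeneous of some weight $\kappa$ with non-zero constant term, and $G\in\Mb_{k+\kappa}$. We have
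\begin{align*}
\N_{k}\cap\V=\Mb_{k}.
\end{align*}
If $g\in\N_{k}$, then $g^{\ell-1}\in\F(j)$. So whether $g$ has a pole at an ordinary point $x$ depends only on $j(x)$. For $\ell\nmid n$, the Hecke operator
\begin{align}\label{hecke}
g|T_{n}=\frac{1}{n}\sum_{ad=n}a^{k}\sum_{b\bmod d}g\left(\frac{a\tau+b}{d}\right)
\end{align}
preserves $\N_{k}$ and $\Mb_{k}$ and commutes with $U$. By (I2), it does not increase the largest order of an ordinary pole.

\begin{lem}\label{U lem}
Let $\Sigma\subset\F$ be a finite set of ordinary $j$-invariants which is stable under Frobenius. If the ordinary poles of $g\in\N_{k}$ lie over $\Sigma$ and have order at most $\ell$, then $g|U\in\N_{k}$, and its ordinary poles lie over $\Sigma$ and are simple.
\end{lem}
\begin{proof}
Let $S$ be the product of those forms among $E_{4}$, $E_{6}$ and $E_{4}^{3}-y\Delta$ ($y\neq 0,1728$) which vanish over $\Sigma$. Then $S$ has simple zeros and coefficients in $\F_{\ell}$, so $S|V=S^{\ell}$. The form $gS^{\ell}$ has no ordinary pole, and $g|U=((gS^{\ell})|U)/S$.
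\end{proof}

We first treat progressions whose modulus is a power of $\ell$. Given $s\geq 1$, let $e_{c}$ be the operator $\phi*$ for the characteristic function $\phi$ of $c+\ell^{s}\Z_{\ell}$. The passage from one class to a whole square class in the next proof is an idea of Kiming and Olsson~\cite{ko}.

\begin{lem}\label{local lem}
Let $s\geq 1$ and $G\in K$.
\begin{enumerate}[\rm(1)]
\item Suppose that $\langle v\rangle G=v^{k}G$ for all $v$, and that the ordinary poles of $G$ have order less than $\ell/2$. If $e_{1}G\in\V$, then $G\in\V$.
\item If $G$ has a simple pole at an ordinary point, then $e_{0}G$ has a pole there.
\end{enumerate}
\end{lem}
\begin{proof}
Let $\mathcal{O}_{x}$ be the local ring at an ordinary point $x$. The projections $e_{c}$ give $\mathcal{O}_{x}$ and $K$ a grading by $\Z/\ell^{s}\Z$. By (I3) there is a $z\in\mathcal{O}_{x}$ for which $\Theta z=\sum_{c}c\,e_{c}z$ is a unit. Hence $e_{c}z$ is a unit for some $c$ prime to $\ell$. A constant multiple of a suitable power of this unit is an element $t\in\mathcal{O}_{x}$ of degree $1$ with $t(x)=1$. Since $\Theta t=t$, the element $1-t$ is a uniformizer.

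Suppose that $G$ has a pole of order at most $M\leq\ell$ at $x$, and write
\begin{align*}
G=\sum_{i=1}^{M}\frac{b_{i}}{(1-t)^{i}}+G_{0},\qquad b_{i}\in\F,\quad G_{0}\in\mathcal{O}_{x}.
\end{align*}
Put $\pi(X):=\sum_{i}b_{i}\binom{X+i-1}{i-1}\in\F[X]$. This polynomial has degree less than $M$, and it is zero only if every $b_{i}$ is zero. As $\pi(n)$ has period $\ell$, we have the identity of rational functions
\begin{align*}
\sum_{i=1}^{M}\frac{b_{i}}{(1-t)^{i}}=\sum_{c=0}^{\ell^{s}-1}\pi(c)\,\frac{t^{c}}{1-t^{\ell^{s}}}.
\end{align*}
The term with index $c$ has degree $c$. Therefore $e_{c}G\in\mathcal{O}_{x}$ if and only if $\pi(c)=0$. For a simple pole $\pi$ is a non-zero constant, which proves (2).

In the situation of (1), fact (I4) gives $e_{v^{2}}G\in\V$ for every $v\in\Z_{\ell}^{\times}$. So $\pi$ has at least $\frac{\ell-1}{2}$ roots. We may take $M=\frac{\ell-1}{2}$, and hence $\pi=0$.
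\end{proof}

To treat the other primes we find a point at which only one of several isogenous curves is a pole. For an ordinary elliptic curve $E$ over $\F$, let $\mathfrak{f}(E)$ be the conductor of its endomorphism ring. We need the following facts from Kohel~\cite{koh}, Chapter 4. An isogeny of prime degree $p\neq\ell$ multiplies $\mathfrak{f}$ by $p$, $1$ or $1/p$, and in the first case it is called \emph{descending}. Of the $p+1$ subgroups of order $p$ in $E$, at most two give isogenies which are not descending, and exactly one does so when $p\mid\mathfrak{f}(E)$. Consequently a descending isogeny always exists. Also, if the first step of a cyclic isogeny of $p$-power degree is descending, then so are all of its steps.

\begin{lem}\label{isogeny lem}
Let $\sigma_{1},\dots,\sigma_{h}$ be distinct substitutions, where $h\geq 1$, and let $\Sigma$ be a finite non-empty set of ordinary $j$-invariants. There is an ordinary point $x$ such that $(\sigma_{i}j)(x)\in\Sigma$ for exactly one $i$.
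\end{lem}
\begin{proof}
Let $\sigma_{i}$ be given by $\tau\mapsto a_{i}\tau+b_{i}$, and consider the lattices
\begin{align*}
\Lambda_{i}:=\Z(a_{i}\tau+b_{i})+\Z\subset\Q\tau+\Q.
\end{align*}
No two are rational multiples of each other, and they all agree at $\ell$. For each prime $p$, the lattice $\Lambda_{i}$ gives a vertex of the tree of homothety classes of lattices in $\Q_{p}^{2}$. These vertices determine $\Lambda_{i}$ up to a rational multiple. Let $p_{1},\dots,p_{r}$ be the primes at which the $h$ vertices are not all equal.

Put $I_{0}:=\{1,\dots,h\}$. Given $I_{\nu-1}$, take the subtree spanned by the vertices at $p_{\nu}$ of the $\Lambda_{i}$ with $i\in I_{\nu-1}$, and choose one of these vertices which has at most one neighbor in the subtree. Let $I_{\nu}$ be the set of $i\in I_{\nu-1}$ which give the chosen vertex. Then $I_{r}$ has a single element, say $1$. By (I2) we may change the variable $\tau$ so that $\sigma_{1}$ is the identity.

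Each $\Lambda_{i}$ has a unique rational multiple which contains $\Lambda_{1}$ with cyclic quotient $C_{i}$. If $i\in I_{\nu-1}\setminus I_{\nu}$, then the order of $C_{i}$ is prime to $p_{1}\cdots p_{\nu-1}$ and divisible by $p_{\nu}$. By our choice of vertex, the subgroup $Z_{\nu}\subset C_{i}$ of order $p_{\nu}$ is the same for all such $i$.

Take $N\geq 3$ prime to $\ell$ and divisible by the orders of all the $C_{i}$. A point of $Y(N)$ is a curve $E$ with a symplectic identification of $E[N]$ with $N^{-1}\Lambda_{1}/\Lambda_{1}$. The value of $\sigma_{i}j$ at this point is $j(E/C_{i})$. Among the curves with $j(E)\in\Sigma$, choose one for which the vector
\begin{align*}
\left(\ord_{p_{1}}\mathfrak{f}(E),\dots,\ord_{p_{r}}\mathfrak{f}(E)\right)
\end{align*}
is lexicographically largest. The group $\SL(\Z/N\Z)$ acts transitively on $\prod_{\nu}\mathbb{P}^{1}(\F_{p_{\nu}})$. So we can choose the identification in such a way that each $Z_{\nu}$ which is defined is the kernel of a descending isogeny.

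Let $i\neq 1$, say $i\in I_{\nu-1}\setminus I_{\nu}$. The vector attached to $E/C_{i}$ has the same first $\nu-1$ entries as that of $E$, and a larger $\nu$th entry. Hence $j(E/C_{i})\notin\Sigma$. Any ordinary point above our point of $Y(N)$ has the required property.
\end{proof}

\begin{lem}\label{independence lem}
Let $\sigma_{1},\dots,\sigma_{h}$ be distinct substitutions and let $g_{1},\dots,g_{h}\in\N_{k}$. Suppose that either
\begin{enumerate}[\rm(i)]
\item the $g_{i}$ are constant multiples of a single form, or
\item the ordinary poles of all the $g_{i}$ lie over $\{0,1728\}$.
\end{enumerate}
If $\sum\sigma_{i}g_{i}\in\V$, then every $g_{i}$ lies in $\Mb_{k}$. The same conclusion holds if $\sum g_{i}|T_{n_{i}}\in\V$ for distinct positive integers $n_{i}$ which are prime to $\ell$.
\end{lem}
\begin{proof}
Assume that some $g_{i}$ has an ordinary pole. In case (i), discard the terms which are zero and apply Lemma~\ref{isogeny lem}, with $\Sigma$ the set of $j$-invariants of the common ordinary poles. Exactly one term $\sigma_{i}g_{i}$ has a pole at the resulting point, so the sum is not in $\V$.

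In case (ii), choose $y\in\{0,1728\}$ over which some $g_{i}$ has an ordinary pole. Apply Lemma~\ref{isogeny lem} with $\Sigma=\{y\}$ to those $\sigma_{i}$ for which $g_{i}$ has a pole over $y$. At the resulting point, every $\sigma_{i}j$ is the invariant of a curve isogenous to the one with invariant $y$. The curves with invariants $0$ and $1728$ are not isogenous when one of them is ordinary, because their endomorphism algebras differ. So again exactly one term has a pole.

For the last assertion, choose $i$ with $g_{i}\notin\V$ and $n_{i}$ as large as possible. Expand the sum using (\ref{hecke}) and collect terms with the same substitution. The resulting forms again satisfy (i) or (ii). The form attached to $\tau\mapsto n_{i}\tau$ is $n_{i}^{k-1}g_{i}$ plus a combination of forms $g_{i'}$ with $n_{i'}>n_{i}$. It is not in $\V$, which contradicts the first assertion.
\end{proof}

\section{Proof of Theorem~\ref{main thm}}\label{section: main}

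The main step takes place modulo $\ell$.

\begin{prop}\label{key prop}
For each of finitely many primitive linear forms $L$, let $g_{L}=\sum b_{L}(n)q^{n}\in\N_{k}$ have ordinary poles of order less than $\ell/2$. Suppose that either
\begin{enumerate}[\rm(a)]
\item $g_{L}=g|Q_{L}(U)$, where $Q_{L}\in\F[X]$ and $g\in\N_{k}$ is a single form whose ordinary poles have order less than $\ell/2$, or
\item the ordinary poles of all the $g_{L}$ lie over $\{0,1728\}$.
\end{enumerate}
If $\sum_{L}b_{L}(L(n))=0$ for all large $n$, then every $g_{L}$ lies in $\Mb_{k}$.
\end{prop}
\begin{proof}
By (\ref{algebraic}) and Lemma~\ref{shift lem}, we may treat each class of proportional forms $L$ separately. So assume that $L(n)=d_{L}(An+B)$ with $\gcd(A,B)=1$, and that
\begin{align*}
\sum_{L}b_{L}(d_{L}x)=0\quad\text{for all positive }x\equiv B\mod A.
\end{align*}
The $d_{L}$ are distinct positive integers. They are prime to $\ell$ because each $L$ is primitive. Choose a positive $x_{0}\equiv B\mod A$ which is prime to $\ell$, and put
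\begin{align*}
n_{L}:=d_{L}x_{0},\qquad N:=A\ell\prod_{L}n_{L},\qquad g':=\sum_{L}g_{L}|T_{n_{L}}.
\end{align*}
If $y\equiv 1\mod N$ is positive, then $y$ is prime to every $n_{L}$. The coefficient of $q^{y}$ in $g'$ is therefore $\sum_{L}b_{L}(d_{L}x_{0}y)=0$.

Write $N=N_{0}\ell^{s}$ with $\ell\nmid N_{0}$. The series
\begin{align*}
G:=\frac{1}{N_{0}}\sum_{h\bmod N_{0}}e^{-2\pi ih/N_{0}}\,g'\left(\tau+\frac{h}{N_{0}}\right)
\end{align*}
is the part of $g'$ with exponents congruent to $1$ modulo $N_{0}$. Thus $e_{1}G=0$, where $e_{1}$ is taken modulo $\ell^{s}$. By (I2), the hypotheses of Lemma~\ref{local lem}(1) hold, so $G\in\V$. Lemma~\ref{independence lem}(i) now gives
\begin{align}\label{hecke relation}
g'=\sum_{L}g_{L}|T_{n_{L}}\in\Mb_{k}.
\end{align}
In case (b), Lemma~\ref{independence lem}(ii) finishes the proof.

In case (a), Lemma~\ref{U lem} shows that the forms $g|U^{\nu}$ span a finite-dimensional space modulo $\Mb_{k}$. Let $P$ be the monic generator of the ideal of all $Q\in\F[X]$ with $g|Q(U)\in\Mb_{k}$. Let $D$ be the greatest common divisor of $P$ and all the $Q_{L}$. We must show that $D=P$.

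If not, let $\gamma$ be a root of $P/D$, and put $P_{1}:=P/(X-\gamma)$ and $R:=P_{1}/D$. Then
\begin{align*}
RQ_{L}\equiv\lambda_{L}P_{1}\mod P,\qquad\text{where }\lambda_{L}:=(Q_{L}/D)(\gamma).
\end{align*}
By the definition of $D$, the $\lambda_{L}$ are not all zero. Put $g'':=g|P_{1}(U)$, which is not in $\Mb_{k}$. Applying $R(U)$ to (\ref{hecke relation}) gives $\sum_{L}\lambda_{L}\,g''|T_{n_{L}}\in\Mb_{k}$. This contradicts Lemma~\ref{independence lem}(i).
\end{proof}

For higher powers of $\ell$ we use the fact that $E_{4}$ and $E_{6}$ vanish at curves with complex multiplication. Let $\{\E,\E'\}=\{E_{4},E_{6}\}$, and let $\kappa$ be the weight of $\E$. Say that $\ell$ is \emph{split} for $E_{4}$ if $\ell\equiv 1\mod 3$, and split for $E_{6}$ if $\ell\equiv 1\mod 4$. If $\ell$ is not split for $\E$, then $\E$ divides $E_{\ell-1}$ for reasons of weight, so $1/\E\in\M_{-\kappa}$.

Suppose that $\ell$ is split for $\E$. Let $E$ be the curve $y^{2}=x^{3}+1$ or $y^{2}=x^{3}+x$ over $\Z_{\ell}$ at which $\E$ vanishes, and let $\omega_{E}$ generate its invariant differentials. Since $E$ is ordinary, $E_{\ell-1}$ is a unit times a power of $\E'$ modulo $\E$. Hence
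\begin{align}\label{quotient}
\bigoplus_{k}\M_{k}/\E\M_{k-\kappa}\cong\Z_{\ell}[\E',1/\E'].
\end{align}
In particular, $G\in\M_{k}$ is divisible by $\E$ if and only if $G(E,\omega_{E})=0$.

By \cite{kat1} Chapter 3, we have $(G|V)(E,\omega_{E})=G(E/C,\psi^{*}\omega_{E})$, where $C$ is the canonical subgroup and $\psi:E/C\to E$ is dual to the quotient map. Write $\ell=u\bar{u}$ in $\operatorname{End}(E)$, where $u$ acts on $\omega_{E}$ by a unit. Then $C$ is the kernel of $\bar{u}$, so $E/C\cong E$ and $\psi=u$. We conclude that
\begin{align}\label{V at CM}
G|V\equiv u^{-k}G\mod{\E\M_{k-\kappa}}\qquad\text{for all }G\in\M_{k}.
\end{align}

\begin{lem}\label{stable lem}
If $S$ is a monomial in $E_{4}$ and $E_{6}$, then $U$ preserves $S^{-1}\M_{k}$ for every $k$.
\end{lem}
\begin{proof}
We have $(\E|V)/\E\in\M_{0}$. This is clear if $\ell$ is not split for $\E$, and otherwise it follows from (\ref{V at CM}) with $G=\E$. Hence $w:=(S|V)/S\in\M_{0}$, and $(G/S)|U=((Gw)|U)/S$.
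\end{proof}

\begin{proof}[Proof of Theorem~\ref{main thm}]
Put $F_{L}:=F|Q_{L}(U)$. The left side of (\ref{cong}) is the sum over $L$ of the coefficient of $q^{L(n)}$ in $F_{L}$. So the converse statement follows from Lemmas~\ref{serre lem}(1) and~\ref{crt lem}. The direct statement in case (a) follows from Lemma~\ref{U lem} and Proposition~\ref{key prop}(a).

In case (b), let $W:=(E_{4}E_{6})^{-M}\M_{k+10M}$. By Lemma~\ref{stable lem}, every $F_{L}$ lies in $W$. Let $\mu\leq m$ be the largest integer such that every $F_{L}$ lies in $\M_{k}+\ell^{\mu}W$. We must show that $\mu=m$.

Suppose that $\mu<m$, and write $F_{L}=H_{L}+\ell^{\mu}g_{L}$ with $H_{L}\in\M_{k}$ and $g_{L}\in W$. Restrict $n$ to the progression which Lemma~\ref{crt lem} gives for the $H_{L}$. Its modulus is prime to $\ell$, so the linear forms remain distinct and primitive. After division by $\ell^{\mu}$, congruence (\ref{cong}) says that the reductions of the $g_{L}$ satisfy the hypotheses of Proposition~\ref{key prop}(b). Hence each $g_{L}$ is congruent modulo $\ell$ to an element of $\M_{k}$. Since $\Z_{\ell}[\![q]\!]/W$ is torsion-free, we get $g_{L}\in\M_{k}+\ell W$. This contradicts the choice of $\mu$.
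\end{proof}

\section{Proof of Theorem~\ref{table thm}}\label{section: table}

We keep the notation of Section~\ref{section: main}, and first compute the action of $U$ on a simple pole.

\begin{lem}\label{eigenvalue lem}
If $\ell$ is split for $\E$ and $F\in\E^{-1}\M_{k+\kappa}$, then $F|U-u^{k-2}F\in\M_{k}$.
\end{lem}
\begin{proof}
Put $\Phi:=\Theta\E/\E$. We have $3\Theta E_{4}=E_{2}E_{4}-E_{6}$ and $2\Theta E_{6}=E_{2}E_{6}-E_{4}^{2}$, so $\Theta\E$ is a unit in the ring (\ref{quotient}). Thus $\E^{-1}\M_{\kappa+2}/\M_{2}$ is free of rank one on $\Phi$. By Lemma~\ref{stable lem}, $\Phi|U=c\Phi+H$ with $c\in\Z_{\ell}$ and $H\in\M_{2}$.

The product $R:=\prod_{h\bmod\ell}\E(\frac{\tau+h}{\ell})$ is a form on $\Gamma_{0}(\ell)$ with integer coefficients, so it lies in $\M_{\kappa\ell}$. It satisfies $R\equiv\E\mod\ell$ and $\Theta R/R=\Phi|U$. Hence $c\equiv 1\mod\ell$, and the identity
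\begin{align*}
\E\,\Theta R=(c\,\Theta\E+H\E)R
\end{align*}
shows that $R=\E R_{1}$ with $R_{1}\in\M_{\kappa(\ell-1)}$. Since $R_{1}\equiv 1\mod\ell$, its reciprocal is also an $\ell$-adic modular form. Therefore $\Phi|U-\Phi=\Theta R_{1}/R_{1}\in\M_{2}$.

By (\ref{quotient}) there is a $G\in\M_{k-2}$ with $F\equiv\Phi G\mod{\M_{k}}$. By (\ref{V at CM}), $F\equiv u^{k-2}\Phi\cdot(G|V)\mod{\M_{k}}$. Applying $U$ gives
\begin{align*}
F|U\equiv u^{k-2}(\Phi|U)\,G\equiv u^{k-2}\Phi G\equiv u^{k-2}F\mod{\M_{k}}.
\end{align*}
\end{proof}

\begin{proof}[Proof of parts (1) and (2)]
The ring (\ref{quotient}) is zero in weight $2$. So $E_{2}/\E$ is an $\ell$-adic modular form whether or not $\ell$ is split, and $1/\E$ is one when $\ell$ is not split. Hence $F\in\M_{k}$ in every case of part (1), and that part follows from Lemma~\ref{serre lem}(1).

In part (2), Lemma~\ref{eigenvalue lem} gives $F|Q(U)\equiv Q(\alpha)F\mod{\M_{k}}$. The reduction of $F$ has an ordinary pole, so $Q$ is admissible if and only if $\ell^{m}\mid Q(\alpha)$. Restricting $n$ to a progression only multiplies each $Q_{L}$ by a power of $X$, and $\alpha$ is a unit. Part (2) now follows from Theorem~\ref{main thm}(b).
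\end{proof}

For part (3) we use Tate cycles, after clearing the denominator with an $\ell$th power as in \cite{dew}. Let $\omega(f)$ denote the filtration, that is, the least weight of a form congruent to $f$ modulo $\ell$. Let $\tilde{A}$ and $\tilde{B}$ be the reductions of $E_{\ell-1}$ and $E_{\ell+1}$, viewed as polynomials in $E_{4}$ and $E_{6}$. We need the following facts from \cite{swi} Section 3 and \cite{ser1} Section 2.2. The polynomial $\tilde{A}$ is prime to $\tilde{B}$ and to $\Delta$. A form has filtration equal to its weight if and only if it is not divisible by $\tilde{A}$. Finally,
\begin{align}\label{filtration}
\omega(\Theta f)=\omega(f)+\ell+1\ \text{ if }\ell\nmid\omega(f),\qquad\omega(f|U)\leq\ell+\frac{\omega(f)-1}{\ell}.
\end{align}

\begin{proof}[Proof of part (3)]
We work modulo $\ell$. Let $\E$ be the denominator of $F$, which is prime to $\tilde{A}$ since $\ell$ is split. Put $H:=F|U-\alpha F\in\Mb_{k}$, whose constant term is $1-\alpha$. The form $f:=F\E^{\ell}$ is holomorphic of weight $\kappa\ell+k$, and $f|U=\E\cdot(F|U)$. Note that $u\equiv u+\bar{u}\mod\ell$.

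For the five exceptional pairs we have $\alpha\equiv 1$. This is clear for $\ell=5,7$, and we may take $u\equiv 1$ for $\ell=19$ and $u\equiv 2$ for $\ell=17$. Since $k<0$, (\ref{filtration}) gives $\omega(\E H)<\ell+\kappa$, so $H$ is a form of weight less than $\ell$. This weight is congruent to $k$ modulo $\ell-1$, so it is $2$, $10$ or $14$. There are no cusp forms of these weights, and hence $H=0$.

Now take any other pair in the table, so that $\ell>2-k$. By Lemma~\ref{serre lem}(3), it suffices to show that $H$ is not constant. Suppose that it is. Since $\ell-1\nmid k$, we have $H=0$, and so $\alpha\equiv 1$. Then
\begin{align}\label{low}
\Theta^{\ell-1}f=f-(f|U)^{\ell}=f-(\E F)^{\ell}
\end{align}
has filtration at most $\kappa\ell+k$.

By Bol's identity, $\Theta^{1-k}F$ is modular of weight $2-k$. So $C:=\E^{2-k}\Theta^{1-k}F$ is a cusp form of weight $(2-k)(\kappa+1)$. Its coefficient of $q$ is $-240$, $504$ or $744$, which is prime to $\ell$. If $\ell-1>(2-k)(\kappa+1)-12$, then $\tilde{A}$ does not divide $\Theta^{1-k}f=\E^{\ell+k-2}C$, and so
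\begin{align*}
\omega(\Theta^{1-k}f)=\kappa\ell+2-k.
\end{align*}
By (\ref{filtration}), each of the next $\ell-2+k$ applications of $\Theta$ raises the filtration. This contradicts (\ref{low}).

Hence $\ell$ is at most $19$, $45$ and $17$ in the three rows of the table. For $1/E_{4}$ only $\ell=13$ remains, where $u^{6}\equiv 2^{6}\equiv-1$. For $1/E_{6}$ the primes $13,29,37,41$ remain. Here we may take $u\equiv 4,4,2,8$, so that $u^{8}\equiv 3,25,34,16$. For $E_{4}/E_{6}$ the primes $13$ and $17$ remain, where $u^{4}\equiv 9$ and $16$. In no case is $\alpha\equiv 1$.
\end{proof}

\begin{proof}[Proof of Example~\ref{E2 example}]
Let $F=1/E_{2}$. We have $F\equiv 1$ modulo $2$ and $3$. Modulo $7$ we have $F=E_{4}^{5}/E_{4}^{7}$, and (\ref{filtration}) shows that $E_{4}^{5}|U=E_{4}^{2}$. Thus $F|U\equiv E_{4}\mod 7$. Since $1+3^{3}=28$, the coefficient of $q^{9n+3}$ in $E_{4}$ is divisible by $7$.

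Now let $\ell\geq 5$ with $\ell\neq 7$. Every zero of $\tilde{B}$ is ordinary. At such a zero $\Theta E_{2}=-E_{4}/12$, and if this vanishes then $\Theta^{2}E_{2}=E_{6}/36\neq 0$. So a zero over $j=0$ is double and every other zero is simple. As $\ell+1\neq 8$, there is at least one simple zero. By Lemma~\ref{local lem}(2) with $s=1$, the form $e_{0}F=(F|U)^{\ell}$ has an ordinary pole. By Lemma~\ref{U lem}, the ordinary poles of $F|U$ are simple. Repeating the argument shows that no power of $X$ is admissible, and Theorem~\ref{main thm}(a) applies.
\end{proof}

\section{Proof of Theorem~\ref{partition thm}}\label{section: partition}

Here $\ell$ is any prime. As in \cite{rad1,rad2}, the contradiction comes from a pole at another cusp. Let $e$ be the largest divisor of $24$ which is prime to $\ell$. Since $24/e$ is a power of $\ell$, in characteristic $\ell$ we have
\begin{align*}
F:=\Delta^{-1/e}=\sum_{n}p(n)q^{(24n-1)/e}\in\mathcal{A}.
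\end{align*}
For locally constant $\phi$, put $Y_{\phi}:=(\phi*F)/F$. This is a power series in $q$ with constant term $\phi(-1/e)$. By a \emph{cusp} we mean a valuation $w$ of $\mathcal{A}$, trivial on $\F$, with $w(j)<0$.

\begin{lem}\label{cusp lem}
We have $Y_{\phi}\in\V$. For every cusp $w$ and every substitution $\sigma$, the following hold.
\begin{enumerate}[\rm(1)]
\item $w(\sigma F)=w(\sigma j)/e<0$ and $w(\sigma Y_{\phi})\geq 0$.
\item If $\phi(-v^{2}/e)=0$ for all $v\in\Z_{\ell}^{\times}$, then $w(\sigma(Y_{\phi}F))>0$.
\item Otherwise there is a cusp $w'$ which agrees with $w$ on the function field of every $X(N)$ and satisfies $w'(\sigma Y_{\phi})=0$.
\end{enumerate}
\end{lem}
\begin{proof}
By (\ref{hasse}),
\begin{align*}
\sum_{i\geq 0}\frac{D_{i}F}{F}\,T^{i}=\left(\sum_{i\geq 0}\frac{D_{i}\Delta}{\Delta}\,T^{i}\right)^{-1/e}.
\end{align*}
Together with (I4), this shows that $Y_{\phi}$ lies in $\V$ and is fixed by $\prod_{p\neq\ell}\SL(\Z_{p})$. It also shows that $\langle v\rangle Y_{\phi}=Y_{\phi_{v}}$, since $\langle v\rangle$ acts on the right side by $1+T\mapsto(1+T)^{v^{2}}$.

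Since $j$ is integral over $\F[\sigma j]$, the valuation $w\circ\sigma$ of $K$ lies over $j=\infty$. By (I1) it is, up to scaling, a Galois conjugate of the order of vanishing in $q$. The corresponding expansions of $j$, $E_{4}$ and $Y_{\phi}$ are $j$, $v_{0}^{4}E_{4}$ and $Y_{\phi_{v_{0}}}$ for some $v_{0}\in\Z_{\ell}^{\times}$. As $F^{e}=j/E_{4}^{3}$, part (1) follows.

In case (2), the series $Y_{\phi_{v_{0}}}$ is divisible by $q$. So $w(\sigma Y_{\phi})\geq-w(\sigma j)$, and $w(\sigma(Y_{\phi}F))>0$ because $e>1$. In case (3), choose $v$ with $\phi(-v_{0}^{2}v^{2}/e)\neq 0$, and let $w'$ be an extension to $\mathcal{A}$ of the valuation $w\circ\langle v\rangle$ of $K$. By (I1) and (I2), it has the required properties.
\end{proof}

Let $\phi_{i}$ be the characteristic function of $(24B_{i}-1)/e+24A_{i}\Z_{\ell}$. Call the index $i$ \emph{polar} if $\phi_{i}(-v^{2}/e)\neq 0$ for some $v\in\Z_{\ell}^{\times}$. Equivalently, $1-24(A_{i}n+B_{i})$ is the square of an $\ell$-adic unit for some integer $n$. If $\ell=2$ or $3$, then every index is polar. If $\ell\geq 5$, then $i$ is polar unless $\ell\mid A_{i}$ and $\leg{1-24B_{i}}{\ell}\neq 1$. So we assume that there is a polar index, and derive a contradiction.

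Let $N_{i}$ be the largest divisor of $A_{i}$ which is prime to $\ell$. For suitable roots of unity $\zeta_{i,h}$ we have
\begin{equation}\label{Pi}
\begin{split}
P_{i}&:=\sum_{n}p(A_{i}n+B_{i})\,q^{(24(A_{i}n+B_{i})-1)/e}\\
&\phantom{:}=\frac{1}{N_{i}}\sum_{h=0}^{N_{i}-1}\zeta_{i,h}\,(Y_{\phi_{i}}F)\left(\tau+\frac{h}{N_{i}}\right).
\end{split}
\end{equation}
In particular $P_{i}\in\mathcal{A}$. Apply Lemma~\ref{shift lem} to the series $c_{i}P_{i}(e\tau/24A_{i})$, grouped according to $\beta=(24B_{i}-1)/24A_{i}$. Keep only one group which contains a polar index. Within this group we can write
\begin{align*}
24(A_{i}n+B_{i})-1=d_{i}(An+B),
\end{align*}
where $\gcd(A,B)=1$ and the $d_{i}$ are distinct positive integers. After rescaling $\tau$, the lemma says that
\begin{align}\label{constant}
\sum_{i}c_{i}P_{i}(\tau/d_{i})\in\F.
\end{align}

Suppose that $i$ is not polar, and write $d_{i}=\ell^{\nu}d$ with $\ell\nmid d$. Since $P_{i}$ has coefficients in $\F_{\ell}$, the $\ell^{\nu}$th power of $P_{i}(\tau/d_{i})$ is $P_{i}(\tau/d)$. By (\ref{Pi}) and Lemma~\ref{cusp lem}(2), this term of (\ref{constant}) has no pole at any cusp.

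If $i$ is polar, then $\ell\nmid d_{i}$. By (\ref{Pi}), the polar terms of (\ref{constant}) form a linear combination, with non-zero coefficients, of the series $\sigma(Y_{\phi_{i}}F)$ for the substitutions
\begin{align*}
\sigma:\tau\longmapsto\frac{\tau}{d_{i}}+\frac{h}{N_{i}},\qquad i\text{ polar},\quad 0\leq h<N_{i}.
\end{align*}
These substitutions are distinct. Represent each by a primitive integer matrix $M_{\sigma}$, so that the cosets $\SL(\Z)M_{\sigma}$ are distinct. Let $\sigma_{0}$ be one for which $n_{0}:=\det M_{\sigma_{0}}$ is largest, and let $i_{0}$ be its index. By the elementary divisor theorem there is a $\gamma\in\SL(\Z)$ with
\begin{align*}
M_{\sigma_{0}}\gamma\in\SL(\Z)\begin{pmatrix}n_{0}&0\\0&1\end{pmatrix}.
\end{align*}
Then $j(M_{\sigma_{0}}\gamma\tau)$ begins with $q^{-n_{0}}$. For $\sigma\neq\sigma_{0}$ we have $j(M_{\sigma}\gamma\tau)=j(\frac{a\tau+b}{d})$ with $ad\leq n_{0}$ and $(a,d)\neq(n_{0},1)$, which has a pole of smaller order. Hence there is a cusp $w$ such that
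\begin{align*}
w(\sigma_{0}j)<w(\sigma j)\quad\text{for all }\sigma\neq\sigma_{0}.
\end{align*}
All the $\sigma j$ are functions on some $X(N)$. So by Lemma~\ref{cusp lem}(3) we may also assume that $w(\sigma_{0}Y_{\phi_{i_{0}}})=0$. By Lemma~\ref{cusp lem}(1), the valuation of $\sigma_{0}(Y_{\phi_{i_{0}}}F)$ is then negative, and strictly less than that of every other term. The sum in (\ref{constant}) therefore has a pole at $w$. This contradiction proves Theorem~\ref{partition thm}. \qed

\end{document}
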